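\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\mathrm{F}}

\begin{document}

\title[Collapse of a partially directed random heteropolymer]
{The quenched critical point and critical exponent\\
for the collapse of a partially directed\\ random heteropolymer}
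\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a partially directed self-avoiding walk on $\Z^2$ whose monomers
are, independently, polar with probability $p$ and hydrophobic otherwise.
Each contact between a hydrophobic monomer and the solvent costs an energy
$\gb$. For $p=0$ this is the Zwanzig--Lauritzen model, which has a collapse
transition with free energy exponent $3/2$. The Harris criterion therefore
predicts that disorder is relevant. We prove this prediction and determine the
new critical behavior. For all sufficiently small $p>0$ the quenched critical
point $\gb_c(p)$ is given by an explicit algebraic equation, and the quenched
free energy at $\gb_c(p)-\Delta$ is of order $\min(\Delta^{3/2},\Delta^2/p)$.
The quenched exponent is thus exactly $2$. The quenched and annealed critical
points do not coincide: they differ by an amount of order $p^2$.

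The main step is to bound the moment of order $1/2$ of the partition function
at $\gb_c(p)$, where the first moment grows exponentially. We do this with a
supermartingale, obtained by integrating the square roots of a continuum of
partition functions, each matched to its own tilt of the disorder.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a poor solvent reduces its exposed surface by folding onto
itself. When contacts with the solvent become costly enough, it passes from an
extended state to a compact one. The standard solvable model of this
{\sl collapse transition} is the interacting partially directed self-avoiding
walk of Zwanzig and Lauritzen \cite{ZL}, in which the chain may step up, down
or to the right.

In a heteropolymer the affinity for the solvent varies along the chain. A
simple way to model this, studied by Garel, Leibler and Orland \cite{GLO} and,
on the lattice, by Trovato, van Mourik and Maritan \cite{TMM}, is to give each
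monomer a quenched random energy per solvent contact. We take a binary
sequence: a fraction $p$ of the monomers is polar and the rest is hydrophobic.

The free energy of the homogeneous model vanishes at the transition with
exponent $3/2$. Since $3/2<2$, the Harris criterion \cite{Harris} predicts that
any amount of disorder changes the critical behavior. It does not say what the
new exponent is, nor where the transition takes place. Let us recall what is
known.

\begin{enumerate}
\item The {\sl homogeneous model} is well understood, through generating
functions \cite{BGW,OPB} and through a random walk representation
\cite{NP,CNP}.

\item For {\sl disordered versions}, the survey \cite{CNPT} raises the
questions of whether weak disorder rounds the transition and whether the
quenched and annealed critical points agree. The example suggested there has
independent energies for pairs of monomers; ours has the sequence disorder of
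\cite{GLO,TMM}. The latter papers concern non-directed chains and rely on
approximation schemes. We are not aware of a published rigorous determination
of the quenched critical point or exponent for any of these models.

\item For {\sl pinning models} with polynomial return tails, disorder forces
the exponent to be at least $2$ \cite{GT}, and it shifts the critical point
when the pure exponent is smaller than $2$ \cite{DGLT,AZ}. The argument of
\cite{GT} uses the fact that skipping $n$ monomers has a cost of order
$\log n$. In a collapsed chain the cost is of order $\sqrt n$, and for
stretched exponential weights quadratic smoothing is not a general fact
\cite{Lacoin}.

\item For the {\sl pinning of the free field} in dimension at least three,
Giacomin and Lacoin \cite{GL} found a quenched exponent equal to $2$. In that
model the quenched critical point is the annealed one.
\end{enumerate}

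We answer both questions in (2) for the hydrophobic--polar chain with $p$
small. The exponent changes from $3/2$ to $2$, and the crossover occurs at a
distance of order $p^2$ from the critical point. The critical point is shifted
from the annealed one by the same order, and it can nevertheless be computed
exactly.

\section{Model and main results}

Let $\Omega_N$ be the set of self-avoiding paths $w=(w_1,\ldots,w_N)$ in
$\Z^2$ with $w_1=0$ and steps in $\{(1,0),(0,1),(0,-1)\}$. Put
$w_0:=(-1,0)$ and $w_{N+1}:=w_N+(1,0)$. The number of {\sl solvent contacts}
$e_i=e_i(w)\in\{0,1,2\}$ of monomer $i$ is the number of neighbors of $w_i$
outside $\{w_0,\ldots,w_{N+1}\}$. We call the monomer {\sl exposed} if
$e_i\ge1$.

Under $\bbP=\bbP_p$ the variables $\go_1,\go_2,\ldots$ are IID Bernoulli with
parameter $p$, and $\go_i=1$ means that monomer $i$ is polar. We fix once and
for all $h\ge0$, the affinity of polar monomers for the solvent; the basic case
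is $h=0$. The partition function is
\begin{equation}
Z_{N,\go}:=\sum_{w\in\Omega_N}\prod_{i=1}^N z_i^{\,e_i(w)},\qquad
z_i:=\begin{cases}e^{-\gb}&\text{if }\go_i=0,\\
e^{h}&\text{if }\go_i=1.\end{cases}
\end{equation}
Monomer $i$ takes part in $2-e_i$ self-contacts. For $p=0$ we therefore recover
the usual model with energy $2\gb$ per self-contact, up to the factor
$e^{-2\gb N}$.

Two paths can be joined through one extra monomer and two horizontal steps
without changing their solvent contacts. By superadditivity, the
{\sl quenched} and {\sl annealed free energies}
\begin{equation}
\tf(\gb,p):=\lim_{N\to\infty}\frac1N\bbE\log Z_{N,\go},\qquad
\tf^{ann}(\gb,p):=\lim_{N\to\infty}\frac1N\log\bbE Z_{N,\go}
\end{equation}
exist. They are convex and non-increasing in $\gb$. A chain folded into a
near-square has $O(\sqrt N)$ solvent contacts, so $0\le\tf\le\tf^{ann}$. The
chain is {\sl collapsed} when $\tf=0$ and {\sl extended} otherwise, and we set
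\begin{equation}
\gb_c(p):=\inf\{\gb:\tf(\gb,p)=0\},\qquad
\gb_c^{ann}(p):=\inf\{\gb:\tf^{ann}(\gb,p)=0\}.
\end{equation}

Let $y=0.54368\ldots$ be the real root of $y^3+y^2+y=1$ and let
$\gb_0:=-\log y$. For comparison we quote the result for the homogeneous model.

\begin{theorem}[\cite{NP,CNP}]
One has $\gb_c(0)=\gb_0$, and $\Delta^{-3/2}\tf(\gb_0-\Delta,0)$ has a positive
finite limit as $\Delta\searrow0$.
\end{theorem}

For $e\in\{0,1,2\}$ let $m_e:=\bbE z_1^e=(1-p)\exp(-e\gb)+p\exp(eh)$. For
$(\gb,p)$ close to $(\gb_0,0)$ define
\begin{equation}\label{eq:Gamma}
\Gamma(\gb,p):=m_1^2+\frac{2m_1m_2}{1-m_1}.
\end{equation}
At $(\gb_0,0)$ we have $\Gamma=1$, $\partial_\gb\Gamma<0$ and
$\partial_p\Gamma>0$. Hence $\Gamma(\gb_*(p),p)=1$ defines a smooth function
$\gb_*$ near $p=0$, with $\gb_*(0)=\gb_0$ and $\gb_*'(0)>0$.

In the next three theorems $p_0,\Delta_0,c,C$ are positive constants that
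depend only on $h$. The first result locates the transition.

\begin{theorem}\label{th:point}
For $0<p\le p_0$ one has $\gb_c(p)=\gb_*(p)$.
\end{theorem}

The second gives the critical behavior.

\begin{theorem}\label{th:exponent}
For $0<p\le p_0$ and $0<\Delta\le\Delta_0$,
\begin{equation}\label{eq:main}
c\,\min\Big(\Delta^{3/2},\frac{\Delta^2}p\Big)\le
\tf(\gb_*(p)-\Delta,p)\le
C\,\min\Big(\Delta^{3/2},\frac{\Delta^2}p\Big).
\end{equation}
\end{theorem}

By convexity the one-sided derivatives $-\partial_\gb\tf$, which measure the
density of hydrophobic solvent contacts, are of order
$\min(\Delta^{1/2},\Delta/p)$ for $\Delta\le\Delta_0/2$. They vanish linearly at
the transition, instead of as a square root.

Although \eqref{eq:Gamma} involves only two moments of the disorder, $\gb_*$ is
not the annealed critical point.

\begin{theorem}\label{th:ann}
For $0<p\le p_0$ one has $cp^2\le\gb_c^{ann}(p)-\gb_*(p)\le Cp^2$.
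\end{theorem}

We point out two limitations. We say nothing about $p$ of order one. Moreover,
the hypothesis $h\ge0$ enters through a numerical inequality,
\eqref{eq:numeric} below. That inequality fails when the two kinds of monomers
have nearly the same energy, so disorder of small amplitude, as opposed to
small density, is not covered.

From now on $(\gb,p)$ lies in a small fixed neighborhood of $(\gb_0,0)$, in
which $m_1\le0.55$. The constants $c,C,\ldots$ and those implicit in $O(\cdot)$
depend only on $h$ and may change from line to line.

\subsection{Random walk representation}
We adapt the representation of Nguyen and P\'etr\'elis \cite{NP}. A path that
occupies $n$ columns is determined by its signed vertical displacements
$\ell_1,\ldots,\ell_n$ in these columns. Set $V_k:=(-1)^k\ell_k$,
$V_0:=V_{n+1}:=0$ and
\[
U_k:=V_{k+1}-V_k,\qquad \tau_k:=\sum_{j=1}^k(|V_j|+1),
\]
so that column $k$ consists of the monomers $\tau_{k-1}<i\le\tau_k$. Let
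$\chi(x,x'):=\min(|x|,|x'|)\ind_{\{xx'>0\}}$. Then $\chi(V_k,V_{k+1})$ is the
number of self-contacts between columns $k$ and $k+1$. Put
\[
A_k:=|V_k|-\chi(V_{k-1},V_k),\qquad B_k:=|V_k|-\chi(V_k,V_{k+1}).
\]

The solvent contacts of column $k$ are the following. Its last $A_k$ monomers
have one on the left, its first $B_k$ monomers have one on the right, and there
is one at each end of the column. So the column has $2+A_k+B_k$ solvent
contacts, and the number of its monomers with $e_i=2$ is
\begin{equation}\label{eq:double}
\ind_{\{A_k>0\}}+\ind_{\{B_k>0\}}+\ind_{\{V_k=0\}}+(A_k+B_k-|V_k|-1)_+.
\end{equation}
Note also that
\begin{equation}\label{eq:AB}
B_k+A_{k+1}=|U_k|,\qquad
\ind_{\{B_k>0\}}+\ind_{\{A_{k+1}>0\}}
=\ind_{\{U_k\ne0\}}+\ind_{\{V_kV_{k+1}<0\}}.
\end{equation}
Define $r:=m_2/m_1^2\ge1$ and
\begin{equation}\label{eq:q}
q_k=q(V_{k-1},V_k,V_{k+1}):=
\ind_{\{V_k=0\}}+\ind_{\{V_kV_{k+1}<0\}}+(A_k+B_k-|V_k|-1)_+.
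\end{equation}
Summing over the columns, we obtain
\[
\prod_{i=1}^Nm_{e_i}=m_1^{2n}\,r^{\sum_{k=1}^nq_k}
\prod_{k=0}^nm_1^{|U_k|}r^{\ind_{\{U_k\ne0\}}}.
\]

Let $\bP$ be the law of the random walk $(V_k)_{k\ge0}$ started at $0$ whose
increments are distributed as $U$, where
\begin{equation}
\bP(U=x)=\Gamma^{-1}m_1^{2+|x|}r^{\ind_{\{x\ne0\}}},\qquad x\in\Z.
\end{equation}
The normalization is exactly \eqref{eq:Gamma}. We write $s^2:=\bE U^2$. Under
$\bP$, the rule above defines $e_i$ for every $i\ge1$. With
$\xi_i(e):=z_i^e/m_e$, which has mean one, we have shown that
\begin{equation}\label{eq:rep}
Z_{N,\go}=m_1^{-2}\sum_{n\ge1}\Gamma^{n+1}\,
\bE\Big[r^{\sum_{k=1}^nq_k}\prod_{i=1}^N\xi_i(e_i);\
\tau_n=N,\ V_{n+1}=0\Big].
\end{equation}
We will use repeatedly that $cp\le r-1\le Cp$ and that, by \eqref{eq:AB} and
\eqref{eq:q},
\begin{equation}\label{eq:qbound}
q_k\le(1+|U_k|)\ind_{\{|U_k|\ge\chi(V_{k-1},V_k)\}}
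\le(1+|U_k|)\ind_{\{|V_k|\le|U_{k-1}|+|U_k|\}}.
\end{equation}
Finally we set $u:=\log\Gamma$. The ratio $u/(\gb_*(p)-\gb)$ lies between two
positive constants.

\subsection{The fractional moment bound, and an outline of the argument}
The central estimate of the paper is the following.

\begin{proposition}\label{th:half}
If $0<p\le p_0$ and $\gb=\gb_*(p)$, then $\bbE\sqrt{Z_{N,\go}}\le C$ for every
$N$.
\end{proposition}

The discussion in the rest of this subsection is heuristic. Suppose that the
columns have height of order $\ell$. By \eqref{eq:rep} each column gains $u$,
and confining $V$ costs $\ell^{-2}$ per column. Two independent chains share an
exposed monomer about once every $\ell$ columns, and each such event costs an
amount of order $p$. This suggests
\[
\tf\approx\max_\ell\frac1\ell\Big(u-\frac1{\ell^2}-\frac p\ell\Big),
\]
which is \eqref{eq:main}.

We have neglected the factor $r^{\sum q_k}$, a reward of order $p$ for each
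visit of $V$ near the origin. Since $V$ is recurrent, this reward binds the
annealed model, which explains Theorem~\ref{th:ann}. It contributes $p/\ell$
per column, the same order as the cost of disorder. Taking $p$ small therefore
does not decide which of the two effects prevails, and we have to keep track of
constants.

We estimate fractional moments by tilting the law of the disorder, a technique
from \cite{GLT,DGLT}. A tilt has a cost per monomer and yields a gain per
column, so a given tilt is useful only for a limited range of heights. We
therefore use a family of partition functions $X_\ga$, $0\le\ga\le2$, in which
the current height $x$ is weighted by $e^{-a\ga|x|}$, with $a$ of order $p$. To
$X_\ga$ we apply a tilt proportional to $\ga$. An inequality of Hardy type
shows that the gains pay for the costs after $\sqrt{X_\ga}$ is integrated
against $(3-\ga)\dd\ga$. The same integration makes the corner of
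$e^{-a\ga|x|}$ at $x=0$ compensate the reward at the origin.

\section{The case $\gb=\gb_*(p)$}\label{sec:critical}

In this section $\Gamma=1$ and $p$ is small, so that $\gb$ is close to $\gb_0$.
All error terms are uniform in $\ga\in[0,2]$. Let $t:=e^{\gb+h}$ and
\[
d_e:=\frac1p\,\bbE[(\go_1-p)\xi_1(e)]=(t^e-1)(1+O(p)).
\]
Then $d_0=0$, $d_1\ge c$ and $d_2\ge2d_1$. Define
\begin{gather*}
\psi(x):=d_1(1+x)+(d_2-2d_1)\ind_{\{x>0\}},\\
K(x):=d_1(2+|x|)+(d_2-2d_1)\ind_{\{x\ne0\}},\qquad\kappa:=\bE K(U).
\end{gather*}
From \eqref{eq:double} and \eqref{eq:AB} we get
\begin{equation}\label{eq:psi}
\sum_{\tau_{k-1}<i\le\tau_k}d_{e_i}\ge\psi(A_k)+\psi(B_k),\qquad
\psi(B_k)+\psi(A_{k+1})\ge K(U_k).
\end{equation}
We choose the parameters
\begin{equation}\label{eq:param}
\begin{gathered}
a:=0.16\,\frac{p\kappa^2}{s^2},\qquad
\rho:=\frac{s^2a^2}2=0.08\,p\kappa^2a,\\
b_1:=\frac{2.02\,\rho}\kappa,\qquad b_2:=\frac{2.03\,\rho}\kappa,\qquad
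c_\ga:=\rho\,\ga(2.01-\ga).
\end{gathered}
\end{equation}
Thus $a$ is of order $p$, while $\rho$, $b_1$ and $b_2$ are of order $p^2$. The
next lemma describes the passage from one column to the next. Its proof is at
the end of the section.

\begin{lemma}\label{th:H}
For $p$ small there are functions $H_\ga:\Z^2\to(0,\infty)$, continuous in
$\ga\in[0,2]$, such that
$H_\ga(x',x)=(1+O(p))e^{-a\ga|x|}$ uniformly in $x',x$, and
\begin{equation}\label{eq:H}
\bE\Big[r^{q(x',x,x+U)}e^{c_\ga-b_1\ga K(U)}H_\ga(x,x+U)\Big]
\le H_\ga(x',x)+s^2a\,(0.83-\ga)\ind_{\{x=0\}}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{th:half}]
{\sl Step 1: the partition functions $X_\ga$.}
For $N\ge0$ let $k=k(N)$ be the column of monomer $N+1$, so that
$\tau_{k-1}\le N<\tau_k$. Let $\cG_N$ be the $\sigma$-field of the walk up to
the stopping time $k+1$. It determines $e_i$ for all $i\le\tau_k$. Define the
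$\cG_N$-measurable variables
\begin{gather*}
W_N:=r^{\sum_{j=1}^kq_j}\prod_{i=1}^N\xi_i(e_i),\qquad
I_N:=\sum_{N<i\le\tau_k}d_{e_i}+\psi(A_{k+1}),\\
S_N:=\frac{\#\{N<i\le\tau_k:\ e_i=0\}}{|V_{k+1}|+1},\qquad
f_\ga(N):=H_\ga(V_k,V_{k+1})\,e^{c_\ga S_N-b_1\ga I_N}.
\end{gather*}
Column $k$ has at most $|V_k|+1-B_k\le|V_{k+1}|+1$ unexposed monomers, so
$0\le S_N\le1$. Consequently, uniformly over all paths,
\begin{equation}\label{eq:fT}
f_\ga(N)=(1+O(p))e^{-\ga T_N},\qquad T_N:=a(|V_{k+1}|+1)+b_1I_N.
\end{equation}
We set
\begin{gather*}
X_\ga(N):=\bE[W_Nf_\ga(N)],\qquad
Y_\ga(N):=\int_\ga^2X_{\ga'}(N)\dd\ga',\\
\Psi_N:=\int_0^2(3-\ga)\sqrt{X_\ga(N)}\dd\ga.
\end{gather*}
These are measurable with respect to $\cF_N:=\sigma(\go_1,\ldots,\go_N)$.

By \eqref{eq:qbound}, $\Psi_0\le C$. On the event that $\tau_n=N$ and
$V_{n+1}=V_{n+2}=0$ for some $n$, we have $f_\ga(N)\ge1/2$. Comparing with
\eqref{eq:rep} gives $X_\ga(N)\ge\frac12m_1^2\,\bP(U=0)Z_{N,\go}$, and hence
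$\sqrt{Z_{N,\go}}\le C\Psi_N$. It is therefore enough to prove that $(\Psi_N)$
is a supermartingale.

\smallskip
{\sl Step 2: adding one monomer.}
Write $e=e_{N+1}$ and
\[
f_\ga^+:=f_\ga(N)\exp\Big(b_1\ga d_e
-\frac{c_\ga\ind_{\{e=0\}}}{|V_{k+1}|+1}\Big).
\]
If $N+1<\tau_k$, then $W_{N+1}=W_N\xi_{N+1}(e)$ and $f_\ga(N+1)=f_\ga^+$.

If $N+1=\tau_k$, then $W_{N+1}=W_N\xi_{N+1}(e)r^{q_{k+1}}$ and
$f_\ga^+=H_\ga(V_k,V_{k+1})\exp(-b_1\ga\psi(A_{k+1}))$. In this case
\eqref{eq:psi} gives $I_{N+1}\ge\psi(A_{k+1})+K(U_{k+1})$. Since
$S_{N+1}\le1$, Lemma~\ref{th:H} yields
\begin{equation}\label{eq:turn}
\bE\big[r^{q_{k+1}}f_\ga(N+1)\,\big|\,\cG_N\big]\le f_\ga^+
+\exp(-b_1\ga\psi(0))\,s^2a\,(0.83-\ga)\ind_{\{V_{k+1}=0\}}.
\end{equation}

We claim that in all cases
\begin{equation}\label{eq:gain}
(1-b_2\ga d_e)f_\ga^+\le f_\ga(N)
-\rho a\,\ga(2-\ga)\int_\ga^2f_{\ga'}(N)\dd\ga'.
\end{equation}
Indeed, \eqref{eq:fT} implies
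\begin{equation}\label{eq:intf}
\int_\ga^2f_{\ga'}(N)\dd\ga'\le(1+O(p))\,f_\ga(N)
\min\Big(2,\frac1{a(|V_{k+1}|+1)}\Big).
\end{equation}
If $e\ge1$, the left-hand side of \eqref{eq:gain} is at most
$f_\ga(N)\exp(-(b_2-b_1)\ga d_e)\le f_\ga(N)(1-cp^2\ga)$. As $\rho a=O(p^3)$, the
claim follows from the first term of the minimum in \eqref{eq:intf}. If $e=0$,
the left-hand side is at most
\[
f_\ga(N)\Big(1-(1-Cp^2)\frac{\rho\,\ga(2.01-\ga)}{|V_{k+1}|+1}\Big),
\]
and the claim follows from the second term.

\smallskip
{\sl Step 3: tilting the disorder.}
Let $g_\ga:=1-(b_2\ga/p)(\go_{N+1}-p)$, which is $1+O(p)$. By the definition of
$d_e$ we have $\bbE[g_\ga\xi_{N+1}(e)]=1-b_2\ga d_e$. Step 2 then gives
\begin{equation}\label{eq:tilted}
\bbE[g_\ga X_\ga(N+1)\,|\,\cF_N]\le X_\ga-\rho a\,\ga(2-\ga)Y_\ga
+(1+O(p^2))\,s^2a\,(0.83-\ga)J_N.
\end{equation}
Here $X_\ga=X_\ga(N)$, $Y_\ga=Y_\ga(N)$, and
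$J_N:=\bE[W_N;\,N+1=\tau_k,\,V_{k+1}=0]\ge0$ does not depend on $\ga$.

To evaluate the cost of the tilt, note that \eqref{eq:param} gives
$b_2^2/p=2.03^2\cdot0.08\,\rho a<0.33\,\rho a$. Hence
\begin{equation}\label{eq:cost}
\bbE[1/g_\ga]=1+(1+O(p))\frac{b_2^2\ga^2}p\le1+\rho a\,\frac{\ga^2}3.
\end{equation}
We insert \eqref{eq:tilted} and \eqref{eq:cost} in the elementary inequality
\[
2\sqrt{X_\ga(N+1)}\le\frac{g_\ga X_\ga(N+1)}{\sqrt{X_\ga}}
+\frac{\sqrt{X_\ga}}{g_\ga}.
\]
By \eqref{eq:fT}, $X_\ga=(1+O(p))\widetilde X_\ga$, where
$\widetilde X_\ga:=\bE[W_N\exp(-\ga T_N)]$. Also
$(1+O(p))(0.83-\ga)\le5/6-\ga$ for $p$ small. We obtain
\begin{multline}\label{eq:drift}
2\,\bbE\big[\sqrt{X_\ga(N+1)}\,\big|\,\cF_N\big]-2\sqrt{X_\ga}\\
\le\rho a\Big(\frac{\ga^2}3\sqrt{X_\ga}
-\ga(2-\ga)\frac{Y_\ga}{\sqrt{X_\ga}}\Big)
+s^2aJ_N\,\frac{5/6-\ga}{\widetilde X_\ga^{1/2}}.
\end{multline}

\smallskip
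{\sl Step 4: integration in $\ga$.}
Integrate \eqref{eq:drift} against $(3-\ga)\dd\ga$ on $[0,2]$. The first term
on the right has a non-positive integral by Lemma~\ref{th:hardy}. As for the
second, $\widetilde X_\ga$ is decreasing in $\ga$, so that
\[
\int_0^2(3-\ga)\frac{5/6-\ga}{\widetilde X_\ga^{1/2}}\dd\ga\le
\widetilde X_{5/6}^{-1/2}\int_0^2(3-\ga)(5/6-\ga)\dd\ga=0.
\]
Thus $\bbE[\Psi_{N+1}\,|\,\cF_N]\le\Psi_N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:H}]
{\sl Step 1: the strength of the reward at the origin.}
For $\gep\in[0,1/4]$ let
\[
Q(x',x):=\bE\big[q(x',x,x+U)e^{\gep(1+|U|)}\big],\qquad
\bar Q(x):=\bE\,Q(x,x+U).
\]
By \eqref{eq:qbound} and $m_1\le0.55<e^{-1/2}$, we have
$Q(x',x)\le Ce^{-\chi(x',x)/4}$. Since $\chi(x,x+U)\ge|x|-|U|$, it follows that
\begin{equation}\label{eq:Qdecay}
Q(x,x+U)\le Ce^{(|U|-|x|)/4},\qquad\bar Q(x)\le Ce^{-|x|/4}.
\end{equation}

Consider first the limiting values $p=0$, $\gb=\gb_0$ and $\gep=0$. Then
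$\bP(U=x)=y^{2+|x|}$, and the equation for $y$ gives
\[
\bE|U|=1+y,\qquad
\sigma:=\sum_{j\ge2}\bP(U\ge j)=\frac{y^2}{1-y^2}=0.4196\ldots
\]
We have $\sum_x\bar Q(x)=\sum_x\bE\,q(x-U',x,x+U)$, where $U'$ is an
independent copy of $U$. The first two terms of \eqref{eq:q} contribute $1$ and
$2\sigma$ to this sum. For $x>0$, the third term equals the number of pairs
$i,j\ge1$ such that $i+j=x$, $U'>i$ and $-U>j$. It therefore contributes
$2\sigma^2$ in total. Hence
\[
\sum_x\bar Q(x)=1+2\sigma+2\sigma^2=2.191\ldots
\]
On the other hand $h\ge0$ gives $t\ge1/y$, so that
\[
\frac\kappa{t-1}=3+y+(t-1)(1-y^2)\ge4.134.
\]
The numerical input of the proof is
\begin{equation}\label{eq:numeric}
0.83\cdot0.16\cdot\Big(\frac\kappa{t-1}\Big)^2>2.26>2.2>\sum_x\bar Q(x).
\end{equation}
By dominated convergence we can fix $\gep>0$ such that \eqref{eq:numeric} still
holds for all small $p$. Since $r-1=p(t-1)^2(1+O(p))$, the number $\zeta$
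defined by
\begin{equation}\label{eq:zeta}
\zeta\sum_xe^{-|x|/4}=0.83\,s^2a-(r-1)\sum_x\bar Q(x)
\end{equation}
satisfies $cp\le\zeta\le Cp$.

\smallskip
{\sl Step 2: a corrector.}
Let $L(x,v):=|x+v|-|x|-\mathrm{sgn}(x)v$, with $\mathrm{sgn}(0)=0$. Then
\[
0\le L(x,v)\le2|v|\ind_{\{|v|\ge|x|\}},\qquad\sum_xL(x,v)=v^2.
\]
Put $\bar L(x):=\bE L(x,U)$ and
\[
D_\ga(x):=(r-1)\bar Q(x)-a\ga\bar L(x)+\zeta e^{-|x|/4}.
\]
The function $D_\ga$ is even and $|D_\ga(x)|\le Cpe^{-|x|/4}$. By
\eqref{eq:zeta}, $\sum_xD_\ga(x)=s^2a(0.83-\ga)$.

Let $P$ be the transition operator of the walk and let
\[
\mathfrak a(x):=|x|-\frac{2m_1}{(1-m_1)^2}\ind_{\{x=0\}}.
\]
Summing a geometric series gives $\bar L(x)=2m_1(1-m_1)^{-2}\,\bP(U=-x)$ for
$x\ne0$. So $P\mathfrak a-\mathfrak a$ vanishes away from the origin. Its sum
over $\Z$ is $\sum_x\bar L(x)=s^2$, whence
$P\mathfrak a-\mathfrak a=s^2\ind_{\{0\}}$. Define
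\[
\varphi_\ga(x):=\frac1{2s^2}\sum_vD_\ga(v)
\big(2\mathfrak a(x)-\mathfrak a(x-v)-\mathfrak a(x+v)\big).
\]
The expression in parentheses vanishes for $|v|<|x|$ and is $O(1+|v|-|x|)$
otherwise. Therefore
\begin{equation}\label{eq:phi}
|\varphi_\ga(x)|\le Cpe^{-|x|/4},\qquad
P\varphi_\ga-\varphi_\ga=s^2a(0.83-\ga)\ind_{\{0\}}-D_\ga.
\end{equation}
We take
\[
H_\ga(x',x):=e^{-a\ga|x|}\big(1+\varphi_\ga(x)+(r-1)Q(x',x)\big),
\]
and it only remains to check \eqref{eq:H}.

\smallskip
{\sl Step 3: verification.}
Let $\Lambda:=\exp(c_\ga-b_1\ga K(U)-a\ga\,\mathrm{sgn}(x)U)$. A cumulant
expansion and \eqref{eq:param} give
\begin{equation}\label{eq:bulk}
\log\bE\Lambda\le c_\ga-b_1\ga\kappa+\rho\ga^2+Cp^3\ga^2
=-0.01\rho\ga+Cp^3\ga^2\le0.
\end{equation}
The left-hand side of \eqref{eq:H}, multiplied by $e^{a\ga|x|}$, equals
$\bE[r^q\,\Xi]$, where $q=q(x',x,x+U)$ and
\[
\Xi:=\Lambda\,e^{-a\ga L(x,U)}
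\big(1+\varphi_\ga(x+U)+(r-1)Q(x,x+U)\big).
\]
We have $r^q-1\le(r-1)q\,r^q$ and $r^q\,\Xi\le e^{Cp(1+|U|)}$. As soon as
$Cp\le\gep$, this gives
\begin{equation}\label{eq:part1}
\bE[(r^q-1)\Xi]\le(r-1)Q(x',x).
\end{equation}
Next we expand $\Xi-\Lambda$ to first order in $p$. By \eqref{eq:Qdecay},
\eqref{eq:phi} and the bound on $L$, the remainder is at most
$Cp^2(1+|U|)^2e^{Cp|U|}e^{(|U|-|x|)/4}$. Using \eqref{eq:bulk} and then
\eqref{eq:phi}, we get
\begin{equation}\label{eq:part2}
\begin{split}
\bE\,\Xi&\le1-a\ga\bar L(x)+P\varphi_\ga(x)+(r-1)\bar Q(x)+Cp^2e^{-|x|/4}\\
&=1+\varphi_\ga(x)+s^2a(0.83-\ga)\ind_{\{x=0\}}-(\zeta-Cp^2)e^{-|x|/4}.
\end{split}
\end{equation}
Since $\zeta\ge cp$, adding \eqref{eq:part1} and \eqref{eq:part2} proves
\eqref{eq:H}.
\end{proof}

\section{The annealed model}

\begin{proof}[Proof of Theorem \ref{th:ann}]
By \eqref{eq:rep}, for $f\ge0$,
\begin{equation}\label{eq:gen}
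\sum_Ne^{-fN}\bbE Z_{N,\go}=m_1^{-2}\sum_{n\ge1}e^{u(n+1)}
\bE\big[r^{\sum_{k=1}^nq_k}e^{-f\tau_n};\,V_{n+1}=0\big].
\end{equation}
For $f\le1/2$, the Cauchy--Schwarz inequality, \eqref{eq:area} and
\eqref{eq:qexp} bound the $n$-th term by $C\exp(n(u+Cp^2-cf^{2/3}))$. Hence
\begin{equation}\label{eq:annup}
\tf^{ann}(\gb,p)\le C\,(u+Cp^2)_+^{3/2}.
\end{equation}
In particular $\gb_c^{ann}(p)\le\gb_*(p)+Cp^2$.

For the other bound, let $\theta$ be the first return time of $V$ to $0$. By
the local limit theorem, for $0<x\le1$,
\[
1-\bE e^{-x\theta}=\Big(\sum_{n\ge0}e^{-xn}\bP(V_n=0)\Big)^{-1}\le C\sqrt x.
\]
Since $r\ge1+cp$, there is $c'>0$ such that $r\,\bE e^{u\theta}>1$ whenever
$-c'p^2\le u\le0$. By monotone convergence we then have
$\gamma:=r\,\bE e^{u\theta-f\tau_\theta}>1$ for some $f>0$. Use
$q_k\ge\ind_{\{V_k=0\}}$ in \eqref{eq:gen} and decompose the walk at its returns
to $0$. The sum is at least $r^{-1}\sum_{j\ge2}\gamma^j=\infty$, so
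$\tf^{ann}\ge f>0$.
\end{proof}

\section{The case $\gb<\gb_*(p)$}

Throughout this section $\gb=\gb_*(p)-\Delta$, so that
$c\Delta\le u\le C\Delta$.

\begin{proof}[Proof of Theorem \ref{th:exponent}, upper bound]
If $\Delta\ge p^2$ the minimum in \eqref{eq:main} is $\Delta^{3/2}$, and the
bound follows from \eqref{eq:annup}.

Suppose that $\Delta\le p^2$. As $\gb_*'(0)>0$, we can write $\gb=\gb_*(p')$
with $0<p-p'\le C\Delta$, and in particular $p'\ge p/2$. The partition function
depends on $p$ only through the law of $\go$. The relative entropy of
Bernoulli$(p)$ with respect to Bernoulli$(p')$ is at most
$(p-p')^2/(p'(1-p'))$. The entropy inequality and Proposition~\ref{th:half},
applied at $p'$, give
\[
\frac12\,\bbE_p\log Z_{N,\go}\le N\frac{(p-p')^2}{p'(1-p')}
+\log\bbE_{p'}\sqrt{Z_{N,\go}}\le CN\frac{\Delta^2}p+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exponent}, lower bound]
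Let $\ell$ be a large integer and let $M$ tend to infinity. By
\eqref{eq:confine} and the pigeonhole principle, there is
$N\in[M\ell,M(2\ell+1)]$ such that the event
\[
\cC:=\{V_k\in[\ell,2\ell]\text{ for }1\le k\le M,\ \ V_{M+1}=0,\ \ \tau_M=N\}
\]
satisfies $\log\bP(\cC)\ge-CM/\ell^2-o(M)$. For two paths, the second of which
is marked with a prime, let
\[
\cO:=\#\{i\le N:\ e_i\ge1,\ e_i'\ge1\}.
\]
In \eqref{eq:rep} we keep only the event $\cC$ and use $r\ge1$.
Lemma~\ref{th:replica}, applied to $\bP(\cdot\,|\,\cC)$, then gives
\begin{equation}\label{eq:lower}
\bbE\log Z_{N,\go}\ge uM+9\log\bP(\cC)
-4\log\bE^{\otimes2}\big[e^{C_1p\,\cO};\,\cC\times\cC\big].
\end{equation}

Set $R_k:=1+|U_{k-1}|+|U_{k+1}|$. On $\cC$, every exposed monomer $i\le N$
outside the first column lies within distance $R_k$ of $\tau_k$ for some
$1\le k\le M$. Moreover, on $\cC$ the point $\tau_k$ coincides with
$\tilde\tau_k:=\sum_{j=1}^k(V_j+1)$. For $\cS\subset\Z$ define
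\begin{equation}\label{eq:OS}
\cO_\cS(V):=\sum_{k=1}^M3R_k\,
\ind_{\{\mathrm{dist}(\tilde\tau_k,\cS)\le2R_k\}}.
\end{equation}

Consider a monomer $i>2\ell+1$ that is exposed in both paths. It lies within
$R_k$ of some $\tau_k$ and within $R'_{k'}$ of some $\tau'_{k'}$. If
$R_k\ge R'_{k'}$, then $|\tau_k-\tau'_{k'}|\le2R_k$ and we assign $i$ to $k$.
Otherwise we assign it to $k'$. At most $2R_k+1\le3R_k$ monomers are assigned to
$k$. Writing $\tau=\{\tau_1,\ldots,\tau_M\}$, we conclude that on
$\cC\times\cC$
\[
\cO\le2\ell+1+\cO_{\tau'}(V)+\cO_{\tau}(V').
\]
On this event $\tau$ and $\tau'$ are $\ell$-separated, meaning that distinct
points of either set are at distance at least $\ell$. The Cauchy--Schwarz
inequality and \eqref{eq:Oexp} give, for $p$ small,
\[
\log\bE^{\otimes2}\big[e^{C_1p\,\cO};\,\cC\times\cC\big]\le CpM/\ell+o(M).
\]
We insert this in \eqref{eq:lower}, divide by $N$ and let $M\to\infty$. Since
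$\tf\ge0$, the result is
\[
\tf(\gb,p)\ge\frac1{2\ell+1}\Big(u-\frac C{\ell^2}-\frac{Cp}\ell\Big).
\]
Choose $\ell=\lceil C'(u^{-1/2}+p/u)\rceil$ with $C'$ large. The expression in
parentheses is then at least $u/2$, and so $\tf\ge c\min(u^{3/2},u^2/p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:point}]
Proposition~\ref{th:half} and Jensen's inequality give $\tf(\gb_*(p),p)=0$. By
the lower bound just proved and monotonicity, $\tf(\gb,p)>0$ for every
$\gb<\gb_*(p)$.
\end{proof}

\appendix

\section{Auxiliary estimates}

\subsection{An inequality of reverse Hardy type}

\begin{lemma}\label{th:hardy}
Let $X:[0,2]\to(0,\infty)$ be continuous and let $Y(\ga):=\int_\ga^2X$. Then
\[
\int_0^2(3-\ga)\Big(\frac{\ga^2}3\sqrt X-\ga(2-\ga)\frac Y{\sqrt X}\Big)
\dd\ga\le0.
\]
\end{lemma}

\begin{proof}
For $0<\ga<2$ set
\[
v:=\sqrt{\frac{\ga X}{3Y}},\qquad
\mu:=\ga^{3/2}(3-\ga)\sqrt{\frac Y3},\qquad
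G:=\frac{\ga(3-\ga)}3\,\mu.
\]
The integrand equals $\mu\,(v-(2-\ga)/v)$. Since $Y'=-X$, we have
\[
G'=\frac\mu2\big(5-3\ga-(3-\ga)v^2\big).
\]
The sum of the integrand and $G'$ is therefore
\[
-\mu\,(v-1)^2\Big(\frac{3-\ga}2+\frac{2-\ga}v\Big)\le0.
\]
We conclude by noting that $G$ vanishes at both ends of the interval.
\end{proof}

\subsection{Replica coupling}
The next lemma is a version of the interpolation used by Toninelli \cite{T} for
Gaussian pinning models, which goes back to \cite{GuT}. As our disorder is not
Gaussian, we interpolate by switching sites on at random.

\begin{lemma}\label{th:replica}
There is $C_1>0$ such that, for every $N$ and every probability measure $\nu$
on $\Omega_N$ that does not depend on $\go$,
\[
\bbE\log\nu\Big[\prod_{i\le N}\xi_i(e_i)\Big]
\ge-4\log\nu^{\otimes2}\big[e^{C_1p\,\cO}\big].
\]
\end{lemma}

\begin{proof}
For $v\in[0,1]$ let $\xi_i^v$ equal $\xi_i$ with probability $v$ and the
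constant function $1$ otherwise, independently of everything else. Define
\[
\Phi(v,x):=\bbE\log\nu^{\otimes2}
\Big[e^{x\cO}\prod_i\xi_i^v(e_i)\xi_i^v(e_i')\Big],\qquad
\phi(v):=\tfrac12\Phi(v,0).
\]
The function $\Phi$ is convex and non-decreasing in $x$. Let
$\langle\cdot\rangle_{i,x}$ be the Gibbs average for two paths associated with
$\Phi(v,x)$, with the factor $\xi_i^v(e_i)\xi_i^v(e_i')$ removed. Since
$c\le\xi_i\le C$, removing this factor changes probabilities by at most a
bounded multiple.

We have $\bbE\xi_i(e)=1$, $\xi_i(0)=1$ and $\mathrm{Var}\,\xi_i(e)\le Cp$. By
Jensen's inequality,
\[
\partial_v\Phi(v,x)=\sum_i\bbE\log\langle\xi_i(e_i)\xi_i(e_i')\rangle_{i,x}
\le Cp\sum_i\bbE\langle\ind_{\{e_ie_i'\ge1\}}\rangle_{i,x}
\le x_0\,\partial_x\Phi(v,x),
\]
where $x_0:=C_2p$ for a large constant $C_2$. At $x=0$ the two paths are
independent, and $\log z\ge z-1-C(z-1)^2$ for $z\ge c$. Therefore
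\[
\phi'(v)=\sum_i\bbE\log\langle\xi_i(e_i)\rangle_{i,0}
\ge-Cp\sum_i\bbE\langle\ind_{\{e_i\ge1\}}\rangle_{i,0}^2
\ge-x_0\,\partial_x\Phi(v,0).
\]
The first of these inequalities implies $\Phi(v,x_0)\le\Phi(0,2x_0)$. The
second, together with convexity, gives
\[
\phi'(v)\ge\Phi(v,0)-\Phi(v,x_0)\ge2\phi(v)-\Phi(0,2x_0).
\]
As $\phi(0)=0$, we obtain
$\phi(1)\ge-\frac12(\exp(2)-1)\Phi(0,2x_0)\ge-4\Phi(0,2x_0)$.
\end{proof}

\subsection{Estimates on the random walk}
Our increment laws form a compact family of symmetric aperiodic laws with
uniformly exponential tails. The invariance principle and the local limit
theorem hold uniformly over this family.

Starting anywhere in the middle third of $[\ell,2\ell]$, the walk has
probability at least $c$ of staying in $[\ell,2\ell]$ for $\ell^2$ steps and
ending in the middle third. Hence, for $\ell$ large,
\begin{equation}\label{eq:confine}
\bP\big(V_k\in[\ell,2\ell]\text{ for }1\le k\le M,\ V_{M+1}=0\big)
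\ge c(\ell)\,e^{-CM/\ell^2}.
\end{equation}
From any starting point, the sum of $|V_k|+1$ over $j$ steps exceeds $cj^{3/2}$
with probability at least $c$. Cutting time into blocks of length
$\lceil f^{-2/3}\rceil$, we get for $0<f\le1$
\begin{equation}\label{eq:area}
\bE e^{-f\tau_n}\le Ce^{-cf^{2/3}n}.
\end{equation}

\begin{lemma}\label{th:anti}
If $n\ge1$ and $\cS\subset\Z$ is $\ell$-separated, then
$\Sigma:=\sum_{i=2}^{n+1}iU_i$ satisfies
$\bP(\Sigma\in\cS)\le C(n^{-3/2}+\ell^{-1})$.
\end{lemma}

\begin{proof}
We use the theorem of S\'ark\"ozy and Szemer\'edi \cite{SS}: a sum of $j$
distinct positive numbers with independent fair signs takes any given value
with probability at most $Cj^{-3/2}$.

We may assume $n\ge2$. Write $\Sigma=\Sigma_1+\Sigma_2$, where each part has at
least $n/3$ terms. Outside an event of probability $Ce^{-cn}$, each part has at
least $cn$ indices with $|U_i|=1$. Conditioning on everything except the signs
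of these increments gives $\sup_x\bP(\Sigma_j=x)\le Cn^{-3/2}$ for $j=1,2$. If
$\Sigma=x$, then $|\Sigma_j|\ge|x|/2$ for some $j$. By independence and
Chebyshev's inequality,
\[
\bP(\Sigma=x)\le Cn^{-3/2}\min(1,n^3/x^2).
\]
It remains to sum over $x\in\cS$.
\end{proof}

\begin{lemma}
There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, $M\ge1$,
$\ell\ge1$ and every $\ell$-separated set $\cS$,
\begin{align}
\bE\exp\Big(\lambda\sum_{k=1}^Mq_k\Big)&\le Ce^{C\lambda^2M},\label{eq:qexp}\\
\bE\exp\big(\lambda\,\cO_\cS(V)\big)&\le Ce^{C\lambda M/\ell}.\label{eq:Oexp}
\end{align}
\end{lemma}

\begin{proof}
In both cases the exponent has the form $\sum_{k=1}^M\eta_k$, where
$\eta_k\ge0$ is measurable with respect to $\cU_k:=\sigma(U_i:0\le i\le k+1)$.
Let $\cU_{-2}$ be trivial. Suppose that a function $G$ and a number
$\vartheta>0$ satisfy
\begin{equation}\label{eq:kernel}
\bE[e^{3\eta_k}-1\,|\,\cU_j]\le G(k-j)\quad(-2\le j\le k-3),\qquad
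\sum_{d\ge1}G(d)e^{-\vartheta d}\le\frac12.
\end{equation}
By H\"older's inequality it suffices to bound the expectation of
$\prod_k(1+(e^{3\eta_k}-1))$, where $k$ runs over one residue class modulo $3$.
We expand the product and condition successively. This gives the bound
\[
e^{\vartheta(M+2)}\sum_{n\ge0}\Big(\sum_{d\ge1}G(d)e^{-\vartheta d}\Big)^n
\le2e^{\vartheta(M+2)}.
\]

To check \eqref{eq:kernel}, we condition on $\cU_j$ and on
$U_{k-1},U_k,U_{k+1}$. The increments $U_i$ with $j+2\le i\le k-2$ remain free.

For \eqref{eq:qexp}, $V_k$ then takes any given value with probability at most
$C(k-j)^{-1/2}$. By \eqref{eq:qbound} and the exponential tails of $U$, we can
take $G(d)=C\lambda d^{-1/2}$ and $\vartheta=C'\lambda^2$.

For \eqref{eq:Oexp}, the conditioning fixes $R_k$, and
$\tilde\tau_k=k+\sum_{i=0}^{k-1}(k-i)U_i$. By Lemma~\ref{th:anti}, the event in
the $k$-th term of \eqref{eq:OS} has conditional probability at most
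$CR_k((k-j)^{-3/2}+\ell^{-1})$. We can therefore take
$G(d)=C\lambda(d^{-3/2}+\ell^{-1})$. If $\lambda_0$ is small, the choice
$\vartheta=C'\lambda/\ell$ satisfies \eqref{eq:kernel}.
\end{proof}

\end{document}
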